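\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{\textbf{A short proof of boundary analyticity for degenerate
Monge-Amp\`ere equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Huang and L\"u: a non-trivial convex
solution of
\[
\det D^2u=\Lambda_q(-u)^q\quad\text{in }\Omega,\qquad
u=0\quad\text{on }\partial\Omega
\]
is analytic in $\bar\Omega$ if $q\in\mathbb Z^+$ and $\Omega$ is bounded,
analytic and uniformly convex. The support function of the level sets of $u$
solves a rotation invariant equation. This symmetry reduces the theorem to one
energy estimate, the inverse function theorem and the Cauchy-Kovalevskaya
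theorem.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\mathbb R^n$ be a bounded convex domain and let
$q,\Lambda_q>0$. We are concerned with the boundary regularity of convex
solutions $u\in C(\bar\Omega)$, in the sense of Aleksandrov, of
\begin{equation}\label{MA}
\begin{cases}
\det D^2u=\Lambda_q(-u)^q&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}

For $q=n$ this is the eigenvalue problem solved by Lions \cite{Lions} on smooth
uniformly convex domains. Chou (Tso) \cite{Tso} treated the other exponents by
a variational method, and Le \cite{Le18} extended the existence theory to all
bounded convex domains.

Regularity up to $\partial\Omega$ is more delicate, since the right-hand side
vanishes there. Let $\Omega$ be smooth and uniformly convex. For $q=n$, Hong,
Huang and Wang \cite{HHW} showed that $u\in C^\infty(\bar\Omega)$ in the plane.
In all dimensions, Savin \cite{Savin} obtained $u\in C^2(\bar\Omega)$, and Le
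and Savin \cite{LS} obtained $u\in C^\infty(\bar\Omega)$. Le \cite{Le18} then
showed that a non-trivial solution is smooth in $\bar\Omega$ exactly when
$q\in\mathbb Z^+$. The analytic counterpart is due to Huang and L\"u \cite{HL}.

\begin{theorem}\label{main}
Let $\Omega\subset\mathbb R^n$ be a bounded, uniformly convex domain with
analytic boundary, and let $q\in\mathbb Z^+$. Then every non-trivial convex
solution of \eqref{MA} belongs to $C^\omega(\bar\Omega)$.
\end{theorem}

The proof in \cite{HL}, the only one known to us, starts from
$u\in C^\infty(\bar\Omega)\cap C^\omega(\Omega)$ and applies local hodograph
and partial Legendre transformations. It develops weighted estimates of all
orders for the operator $\partial_n^2+x_n^q\Delta_{x'}$, which for $q\ge2$ rest
on solution operators constructed by Hong-Li and Hong-Wang. It then bounds all
derivatives of the solution by an induction with powers of a cut-off function,
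in three cases according to the number of normal derivatives.

We start from the same regularity, but work on a whole collar of
$\partial\Omega$, with the support function $h(\theta,t)$ of $\{u\le-t\}$ as
the unknown. Rotating $\theta\in\mathbb S^{n-1}$ turns $h$ into another solution
of the same equation, whose Dirichlet data depend analytically on the rotation.
By the inverse function theorem, so does the solution. This means that $h$ is
analytic in $\theta$, uniformly in $t$. The Cauchy-Kovalevskaya theorem then
continues $h$ across $t=0$. The only estimate needed for a degenerate operator
is proved by integration by parts, for all $q$ at once. There is no induction on
the order of derivatives, and no result of \cite{HL} is used.

\begin{remark}
Deducing analyticity from a group of transformations and the implicit function
theorem is the parameter trick of Angenent \cite{An}. See \cite{EP} for group
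actions on manifolds, and \cite{KRS,FK} for degenerate equations arising from
free boundaries. Support functions of level sets are a standard tool
\cite{LoSa}, applied to \eqref{MA} for other purposes in \cite{Le26,Rec}.
Equation \eqref{eqh} below is a global form of the hodograph-Legendre equation
of \cite{LS,HL}. Tangential analyticity is also proved first in
\cite[Section 6]{HTW}, for an obstacle problem. Continuing a solution by solving
a Cauchy problem on a nearby hypersurface is the idea of Zerner's theorem
\cite{Ze}.
\end{remark}

Section 2 contains the linear estimate and two auxiliary lemmas. Theorem
\ref{main} is proved in Section 3. We assume $n\ge2$, since for $n=1$ the
equation is the analytic ordinary differential equation $u''=\Lambda_q(-u)^q$.

\section{Estimates for the linear equation}

Let $\nabla$ and $\Delta$ be the covariant derivative and the Laplacian on
$S=\mathbb S^{n-1}$. We write $H^k=H^k(S)$, with the norm
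$\|f\|_k=\|(1-\Delta)^{k/2}f\|_{L^2(S)}$, and we fix an odd integer $s>n$.

For $0<T\le1$ and functions on $S\times[0,T]$, write $w(t)=w(\cdot,t)$ and set
\begin{align*}
\|w\|_X^2&=\|w(0)\|_{s+2}^2+\|w(T)\|_{s+2}^2
+\int_0^T\Big(t^q\|w\|_{s+2}^2+\|w_t\|_{s+1}^2+t^{-q}\|w_{tt}\|_s^2\Big)dt,\\
\|f\|_Y^2&=\int_0^Tt^q\|f\|_s^2\,dt.
\end{align*}
Let $X$ be the completion of
$\{w\in C^\infty(S\times[0,T]):\|w\|_X<\infty\}$, and let
$Y=L^2((0,T),t^qdt;H^s)$. Both are Hilbert spaces. By density, it suffices to
prove the estimates of this section for smooth functions. The fundamental
theorem of calculus in $t$, applied to $w$ and to $w_t$, gives
\begin{equation}\label{sup}
\sup_{0\le t\le T}\big(\|w(t)\|_{s+1}+\|w_t(t)\|_s\big)\le C_T\|w\|_X .
\end{equation}
Constants written $C_T$ may depend on $T$, while $C$ and $C_0$ do not.

Consider the operator
\begin{equation}\label{L}
\mathcal Lw=t^{-q}w_{tt}+a^{ij}\nabla_{ij}w+bw_t+cw,
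\end{equation}
where $a^{ij},b,c$ are smooth on $S\times[0,T_0]$ for some $0<T_0\le1$, and
$(a^{ij})$ is positive definite there. For $T\le T_0$ it is bounded from $X$
to $Y$.

\begin{lemma}\label{linear}
If $T$ is small enough, then for all $w\in X$,
\[
\|w\|_X\le C_T\big(\|\mathcal Lw\|_Y+\|w(0)\|_{s+2}+\|w(T)\|_{s+2}\big).
\]
\end{lemma}

\begin{proof}
The function $\ell=(1-t/T)w(0)+(t/T)w(T)$ has $\ell_{tt}=0$, so
\[
\|\ell\|_X+\|\mathcal L\ell\|_Y\le C_T\big(\|w(0)\|_{s+2}+\|w(T)\|_{s+2}\big).
\]
Subtracting $\ell$, we may assume $w(0)=w(T)=0$.

Since $s$ is odd, $P=(1-\Delta)^{(s+1)/2}$ is a differential operator. Put
$f=\mathcal Lw$ and $v=Pw$. Then
\begin{equation}\label{eqv}
t^{-q}v_{tt}+\nabla_i(a^{ij}\nabla_jv)=Pf+g,
\end{equation}
where $g=\nabla_i(a^{ij}\nabla_jPw)-P(a^{ij}\nabla_{ij}w+bw_t+cw)$. The
derivatives of $w$ of order $s+3$ cancel in $g$. Hence
\[
\|g\|_0\le C\big(\|w\|_{s+2}+\|w_t\|_{s+1}\big)=C\big(\|v\|_1+\|v_t\|_0\big).
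\]
Define $E\ge0$ by
\[
E^2=\int_0^T\big(t^q\|v\|_1^2+\|v_t\|_0^2\big)dt
=\int_0^T\big(t^q\|w\|_{s+2}^2+\|w_t\|_{s+1}^2\big)dt.
\]
As $v(0)=0$, we have $\int_0^T\|v\|_0^2\,dt\le T^2E^2$. Multiply \eqref{eqv} by
$-t^qv$, integrate by parts over $S\times(0,T)$, and add
$\int_0^Tt^q\|v\|_0^2\,dt$ to both sides. There are no boundary terms. Using
the positivity of $(a^{ij})$ and $|\int_Sv\,Pf|\le\|f\|_s\|v\|_1$, we get
\[
E^2\le C\int_0^Tt^q\Big(\|f\|_s\|v\|_1+\big(\|v\|_1+\|v_t\|_0\big)\|v\|_0\Big)dt
\le C_0\big(\|f\|_YE+TE^2\big).
\]
If $C_0T\le\frac12$, this gives $E\le2C_0\|f\|_Y$. By \eqref{L}, also
$\|t^{-q}w_{tt}\|_Y\le\|f\|_Y+CE$. The lemma follows, because
$\|w\|_X^2=E^2+\|t^{-q}w_{tt}\|_Y^2$.
\end{proof}

The next lemma takes care of the nonlinear term.

\begin{lemma}\label{product}
Let each of $D_1,\dots,D_d$ be either $\partial_t$ or a differential operator on
$S$ of order at most two with smooth coefficients. Then
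\[
\|(D_1w_1)\cdots(D_dw_d)\|_Y\le C_T\|w_1\|_X\cdots\|w_d\|_X .
\]
\end{lemma}

\begin{proof}
Put $f_j=D_jw_j$. When at most $s$ derivatives fall on $f_1\cdots f_d$, all
factors but one receive at most $(s-1)/2$ of them. Since $s>n$, we have
$H^{s-1}\subset C^{(s-1)/2}(S)$. Thus, for each $t$,
\[
\|f_1\cdots f_d\|_s\le C\sum_i\|f_i\|_s\prod_{j\ne i}\|f_j\|_{s-1}.
\]
It remains to note that $\|f_i\|_Y\le C\|w_i\|_X$ by definition, and that
$\sup_t\|f_j\|_{s-1}\le C_T\|w_j\|_X$ by \eqref{sup}.
\end{proof}

A map between real Banach spaces is analytic if it is locally the sum of a
power series converging absolutely in norm. Continuous polynomials are
analytic, and so are compositions of analytic maps. The analytic inverse
function theorem \cite[Section 4.5]{BT} states that an analytic map whose
derivative at a point is an isomorphism has an analytic local inverse there. In
Hilbert spaces an a priori estimate is enough for our purpose, so we never have
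to solve $\mathcal Lw=f$.

\begin{lemma}\label{inverse}
Let $\Phi:X\to Z$ be an analytic map of Hilbert spaces, and let
$z\mapsto w^z\in X$ be continuous near $0\in\mathbb R^m$. Suppose that
$A=D\Phi(w^0)$ satisfies $\|w\|_X\le K\|Aw\|_Z$ for some $K$ and all $w\in X$.
If $z\mapsto\Phi(w^z)$ is analytic near $0$, then so is $z\mapsto w^z$.
\end{lemma}

\begin{proof}
The analytic map $\Psi=A^*\circ\Phi:X\to X$ has derivative $A^*A$ at $w^0$. This
operator is self-adjoint and $A^*A\ge K^{-2}$, so it is an isomorphism. Thus
$\Psi$, restricted to a neighborhood of $w^0$, has an analytic inverse. For
small $z$ the point $w^z$ lies in this neighborhood, and
$w^z=\Psi^{-1}(A^*\Phi(w^z))$.
\end{proof}

\section{Analyticity up to the boundary}

Let $\Omega$, $q$ and $u$ be as in Theorem \ref{main}. By convexity, $u<0$ in
$\Omega$. As in \cite{HL}, we begin with two known facts.
\begin{itemize}
\item[(I)] $u\in C^\infty(\bar\Omega)$. This holds for every non-trivial convex
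solution of \eqref{MA} when $q\in\mathbb Z^+$ and $\Omega$ is bounded, smooth
and uniformly convex. See \cite[Theorem 1.4]{LS} for $q=n$, and
\cite[Theorem 1.6(i)]{Le18} for $q\ne n$, where $\Lambda_q$ can be scaled to $1$.
\item[(II)] $u\in C^\omega(\Omega)$. Indeed, $D^2u>0$ in $\Omega$, and a smooth
solution of an analytic equation is analytic on any open set where the equation
is elliptic at that solution \cite{Fr,Mo}.
\end{itemize}

Fix $0<T_0<\min\{1,\max|u|\}$. By convexity, $Du\neq0$ on the collar
$\{x\in\bar\Omega:u(x)\ge-T_0\}$. For $0\le t\le T_0$, the level set $\{u=-t\}$
is a closed convex hypersurface with positive principal curvatures, so its
Gauss map is a diffeomorphism onto $S$. Hence
\[
x\mapsto(\theta,t)=\big(Du(x)/|Du(x)|,\,-u(x)\big)
\]
is a smooth diffeomorphism of the collar onto $S\times[0,T_0]$. Denote its
inverse by $x(\theta,t)$, and let
\[
h(\theta,t)=\theta\cdot x(\theta,t)
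\]
be the support function of $\{u\le-t\}$. It is smooth on $S\times[0,T_0]$, and
analytic for $t>0$ by (II). The function $h(\cdot,0)$ is analytic too, because
the Gauss map of $\partial\Omega$ is an analytic diffeomorphism.

Let $e_1,\dots,e_{n-1}$ be a local orthonormal frame on $S$. Differentiating
$u(x(\theta,t))=-t$ gives $\theta\cdot\nabla_ix=0$ and
$|Du|\,\theta\cdot x_t=-1$. Therefore
\begin{equation}\label{x}
x=h\theta+\nabla h,\qquad h_t=-\frac1{|Du|}<0,\qquad
p:=Du(x)=-\frac{\theta}{h_t}.
\end{equation}
With $B=\nabla^2h+hI$, it follows that
\[
\nabla_ix=\sum_jB_{ij}e_j,\qquad\theta\cdot x_t=h_t,\qquad
e_j\cdot\nabla_ip=-\frac{\delta_{ij}}{h_t},\qquad
p_t=\frac{h_{tt}}{h_t^2}\,\theta .
\]
In particular $B$ is the inverse of the Weingarten map, so $B>0$. In the frame
$(e_1,\dots,e_{n-1},\theta)$ the Jacobian matrices of $x$ and $p$ are block
triangular, with determinants $h_t\det B$ and $(-h_t)^{-n-1}h_{tt}$. The second
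determinant equals the first times $\det D^2u=\Lambda_qt^q$. Thus
\begin{equation}\label{eqh}
h_{tt}+t^qF(h)=0,\qquad\text{where}\quad
F(w)=\Lambda_q(-w_t)^{n+2}\det(\nabla^2w+wI).
\end{equation}

\begin{theorem}\label{thmh}
For every $\theta_0\in S$, the function $h$ extends analytically to a
neighborhood of $(\theta_0,0)$ in $S\times\mathbb R$.
\end{theorem}

\begin{remark}
Theorem \ref{main} follows from Theorem \ref{thmh} and (II). Indeed, by
\eqref{x} the map $x(\theta,t)$ then extends analytically near $(\theta_0,0)$,
with Jacobian $h_t\det B\ne0$. Its local inverse is analytic, and the
$t$-component of that inverse extends $-u$ to a neighborhood of
$x(\theta_0,0)$, which is an arbitrary point of $\partial\Omega$.
\end{remark}

To prove Theorem \ref{thmh}, take an orthonormal basis $e_1,\dots,e_{n-1}$ of
$\theta_0^\perp$. For $z\in\mathbb R^{n-1}$ set
\[
R(z)=\exp\sum_{i=1}^{n-1}z_i\big(e_i\theta_0^{\top}-\theta_0e_i^{\top}\big)
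\in SO(n),\qquad v(z,t)=h(R(z)\theta_0,t).
\]
Since $\partial_{z_i}R(0)\theta_0=e_i$, the map $z\mapsto R(z)\theta_0$ gives
analytic coordinates on $S$ near $\theta_0$, and $v$ is $h$ written in these
coordinates. We first treat the tangential variables. Let
$Q_r=\{z\in\mathbb C^{n-1}:\max_i|z_i|<r\}$.

\begin{lemma}\label{tangential}
There are $T\in(0,T_0)$ and $r,M>0$ such that, for every $t\in[0,T]$, the
functions $v(\cdot,t)$ and $v_t(\cdot,t)$ extend holomorphically to $Q_r$ and
are bounded there by $M$.
\end{lemma}

\begin{proof}
The linearization of $w\mapsto t^{-q}w_{tt}+F(w)$ at $h$ is
\[
\mathcal Lw=t^{-q}w_{tt}+F(h)\Big((B^{-1})^{ij}(\nabla_{ij}w+w\delta_{ij})
+(n+2)\frac{w_t}{h_t}\Big).
\]
Since $-h_t$, $B$ and $F(h)$ are smooth and positive on $S\times[0,T_0]$, this
operator has the form \eqref{L}. Fix $T<T_0$ for which Lemma \ref{linear} holds,
and define
\[
\Phi:X\to Z=Y\times H^{s+2}\times H^{s+2},\qquad
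\Phi(w)=\big(t^{-q}w_{tt}+F(w),\,w(0),\,w(T)\big).
\]
By a partition of unity on $S$, $F(w)$ is a finite sum of products
$(D_1w)\cdots(D_{2n+1}w)$ as in Lemma \ref{product}. So $\Phi$ is a continuous
polynomial.

Consider the rotated functions $h^z(\theta,t)=h(R(z)\theta,t)$. Both $h$ and
$t^{-q}h_{tt}=-F(h)$ are smooth on $S\times[0,T]$. Hence $h^z\in X$, and
$z\mapsto h^z$ is continuous into $X$. Because $F$ commutes with rotations,
$h^z$ solves \eqref{eqh}, that is,
\[
\Phi(h^z)=\big(0,\;h(R(z)\,\cdot\,,0),\;h(R(z)\,\cdot\,,T)\big).
\]
The functions $h(R(z)\theta,0)$ and $h(R(z)\theta,T)$ are jointly analytic in
$(z,\theta)$, and $S$ is compact. By Cauchy's estimates, their Taylor series in
$z$ converge absolutely in $C^{s+2}(S)$ for small $z$. Thus
$z\mapsto\Phi(h^z)\in Z$ is analytic near $0$.

By Lemma \ref{linear}, the derivative $D\Phi(h)w=(\mathcal Lw,w(0),w(T))$
satisfies the hypothesis of Lemma \ref{inverse}. Hence $z\mapsto h^z\in X$ is
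analytic near $0$: there are $r>0$ and $w_\alpha\in X$ with
\[
h^z=\sum_\alpha z^\alpha w_\alpha\quad\text{for real }z\in Q_r,\qquad
\sum_\alpha r^{|\alpha|}\|w_\alpha\|_X<\infty .
\]
By \eqref{sup} and $H^s\subset C(S)$, the linear functionals
$w\mapsto w(\theta_0,t)$ and $w\mapsto w_t(\theta_0,t)$ are bounded on $X$,
uniformly in $t\in[0,T]$. They send $h^z$ to $v(z,t)$ and $v_t(z,t)$. Applying
them to the series proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmh}]
In the coordinates $z$, equation \eqref{eqh} reads
\begin{equation}\label{CK}
v_{tt}=G(z,t,v,v_t,D_zv,D_z^2v).
\end{equation}
Since $q\in\mathbb Z^+$, the function $G$ is a polynomial in all its arguments
other than $z$, with coefficients analytic in $z$ near $0$.

We use the Cauchy-Kovalevskaya theorem in its usual quantitative form
\cite[Chapter 3, Section 3]{John}. \emph{Given such a $G$ and $r,M>0$, there is
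$\delta>0$ with the following property. If $\tau\in[0,1]$ and $\varphi,\psi$ are
holomorphic and bounded by $M$ in $Q_r$, then \eqref{CK} has an analytic
solution $V$ in $\{|z|<\delta,\ |t-\tau|<\delta\}$ with $V(\cdot,\tau)=\varphi$
and $V_t(\cdot,\tau)=\psi$. Any analytic solution with these data agrees with
$V$ near $(0,\tau)$.} The radius $\delta$ is independent of $\tau,\varphi,\psi$
because, after subtracting $\varphi+(t-\tau)\psi$ and translating $\tau$ to $0$,
all these problems have zero data and right-hand sides with a common majorant.

Take $T,r,M$ from Lemma \ref{tangential}, and the corresponding $\delta$. Choose
$0<\tau<\min\{\delta,T\}$, and let $V$ be the solution with data
$\varphi=v(\cdot,\tau)$, $\psi=v_t(\cdot,\tau)$. As $v$ is analytic for $0<t<T$,
it agrees with $V$ near $(0,\tau)$, and therefore on the connected set
\[
\{|z|<\delta,\ 0<t<\min(T,\tau+\delta)\}.
\]
Since $\tau-\delta<0$, the domain of $V$ contains $(0,0)$. So $V$ is the
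required extension. This proves Theorem \ref{thmh}, and with it
Theorem \ref{main}.
\end{proof}

\end{document}
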